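# The critical mass in a Keller–Segel system with indirect signal production: a curvature criterion and the blow-up rate $t\log t$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the parabolic–elliptic–ODE chemotaxis system at the critical mass $8\pi$ on an arbitrary closed surface of area $A$ and Gauss curvature $K$, without symmetry assumptions. If $K<4\pi/A$ at all critical points of the Robin function, every solution converges to a steady state. Conversely, at each critical point $q$ with $K(q)>4\pi/A$ some solution blows up, and every solution that blows up at $q$ satisfies $\|u(t)\|_\infty\sim 12\,(K(q)-4\pi/A)\,t\log t$. On the two-sphere, blow-up at mass $8\pi$ is generic for every metric that is not round.

## 1. Introduction

Let $(\Sigma,g)$ be a smooth closed connected surface with area $A$, distance $d$ and Gauss curvature $K$. A bar denotes the mean over $\Sigma$. We consider
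$$
u_t=\Delta u-\operatorname{div}(u\nabla v),\qquad -\Delta v=w-\bar w,\quad \bar v=0,\qquad w_t=u-w, \tag{1.1}
$$
with nonnegative data $u_0\in C(\Sigma)$, $w_0\in C^1(\Sigma)$ and conserved mass $M=\int u_0>0$.

### Known results

Tao and Winkler [15] found the critical mass $8\pi$ for infinite-time blow-up of radial solutions in a disc. Laurençot [12] treated a variant of the system in general planar domains. On closed surfaces, the best results we know of are those of J. Li and Y. Li [13]. They prove that (1.1) has a unique global classical solution, and that:

- all solutions with $M<8\pi$ are bounded;
- for each $M>8\pi$, some solution has $\limsup_{t\to\infty}\|u(t)\|_\infty=\infty$;
- for $M=8\pi$, all solutions on a round sphere are bounded;
- for $M=8\pi$ and one explicit rotationally symmetric metric on $S^2$, one symmetric solution satisfies $\|u(t)\|_\infty\ge1000+t/2000$.

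More is known for direct signal production, where $w=u$. Buseghin and Collot [3] determine the dynamics at mass $8\pi$ in $\mathbb R^2$ for data with finite second moment. Choi and Seo [7] prove generic singularity formation in several geometries. On spheres their theorem requires $M>8\pi$.

### New results

Let $G$ be the Green function, so that $-\Delta G(\cdot,p)=\delta_p-1/A$ and $\int G(\cdot,p)=0$. Define the Robin function $R$ and the function $\kappa$ by
$$
R(p)=\lim_{x\to p}\Big(G(x,p)+\frac1{2\pi}\log d(x,p)\Big),\qquad \kappa=K-\frac{4\pi}A .
$$

**Theorem A.** *Let $M=8\pi$.*

*(i) If a solution does not converge uniformly to a steady state, there are $\varepsilon(t)\to0$ and $p(t)\in\Sigma$ such that*
$$
u(x,t)=\frac{8\varepsilon(t)^2}{\big(\varepsilon(t)^2+d(x,p(t))^2\big)^2}+\tilde u(x,t),\qquad \|\tilde u(t)\|_1+\varepsilon(t)^2\|\tilde u(t)\|_\infty\to0 . \tag{1.2}
$$
*The set $\omega$ of limit points of $p(t)$ as $t\to\infty$ is a connected set of critical points of $R$, and*
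$$
12\min_\omega\kappa\le\liminf_{t\to\infty}\frac{\|u(t)\|_\infty}{t\log t}\le\limsup_{t\to\infty}\frac{\|u(t)\|_\infty}{t\log t}\le12\max_\omega\kappa . \tag{1.3}
$$

*(ii) Let $q$ be any critical point of $R$, possibly degenerate, with $\kappa(q)>0$. Then some solution with smooth positive data satisfies $u(t)\rightharpoonup8\pi\delta_q$. Every solution with $u(t)\rightharpoonup8\pi\delta_q$ satisfies*
$$
\|u(t)\|_\infty=\big(12\,\kappa(q)+o(1)\big)\,t\log t .
$$

Since (1.3) forces $\max_\omega\kappa\ge0$, we obtain the following criterion.

**Corollary B.** *Let $M=8\pi$ and $\kappa_*=\max\{\kappa(q):\nabla R(q)=0\}$. If $\kappa_*<0$, every solution is bounded and converges to a steady state. If $\kappa_*>0$, there are unbounded solutions.*

Thus the boundedness theorem of [13] extends to $M\le8\pi$ whenever $K<4\pi/A$. This includes all flat tori, all surfaces with $K\le0$, and the round projective plane.

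In the example of [13] we have $A=4\pi$ and $K=3/2$ at both poles, and by symmetry $\omega$ is a pole. That solution therefore satisfies $\|u(t)\|_\infty\sim6\,t\log t$.

For the next theorem, let $\mathcal P_M$ be the set of strictly positive pairs $(u_0,w_0)\in C^1(\Sigma)\times C^1(\Sigma)$ with $\int u_0=M$.

**Theorem C.** *(i) For every $\Sigma$ and $M$, each solution either converges uniformly to a steady state or satisfies $\|u(t)\|_\infty\to\infty$.*

*(ii) Let $\Sigma=S^2$ with any metric. Suppose that $M>8\pi$, or that $M=8\pi$ and $K$ is not constant. Then $\|u(t)\|_\infty\to\infty$ for a residual, hence dense, set of data in $\mathcal P_M$.*

Together with [13], this shows that the round metrics are the only metrics on $S^2$ for which all solutions of mass $8\pi$ are bounded. The existence of unbounded solutions of mass $8\pi$ remains undecided only when $\Sigma$ is not a sphere and $\kappa_*=0$. In that case (1.3) gives $\|u(t)\|_\infty=o(t\log t)$.

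### Method and credits

We treat the equation for $v$ as a perturbed gradient flow of the mean field functional. The perturbation is controlled by the energy dissipation alone (Lemma 5). This leads to differential equations for the scale and centre of concentration (Proposition 7).

The role of $\kappa$ in the stationary problem is known from Ding–Jost–Li–Wang [8] and Chen–Lin [4]. Reduction of a concentrating flow to its bubble parameters is a classical idea; see for example Struwe [14]. The Łojasiewicz–Simon inequality was applied to Keller–Segel systems in [9]. Section 7 adapts the strategy of Choi and Seo [7].

## 2. The energy and the proof of Theorem C(i)

Let $X=H^1(\Sigma)/\mathbb R$, with inner product $(\psi,\chi)=\int\nabla\psi\cdot\nabla\chi$ and norm $\|\cdot\|$. Lebesgue norms carry a subscript. Put $\mathcal Gh=\int G(\cdot,x)h(x)\,dx$ and
$$
\rho_v=\frac{Me^v}{\int e^v},\qquad J(v)=\tfrac12\|v\|^2+M\bar v-M\log\int e^v .
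$$
Since $v_t+v=\mathcal Gu$, we have
$$
(v_t,\psi)=-J'(v)\psi+\int(u-\rho_v)\psi\qquad(\psi\in X). \tag{2.1}
$$
For $t>0$ we have $u>0$. The energy identity [13, proof of Lemma 5.1] reads $\dot E=-D$, where
$$
E=\int u\log\frac u{\rho_v}+J(v)\ \ge J(v),\qquad D=I+\|v_t\|^2,\qquad I=4\int\rho_v|\nabla f|^2,\qquad f=\sqrt{u/\rho_v}.
$$

**Lemma 1.** *Suppose that $\int_1^\infty D<\infty$, and that $\|u-\rho_v\|_1+\|\partial_t\rho_v\|_1\le C(\sqrt D+D)$ for large $t$. Then $\|u-\rho_v\|_1\to0$.*

*Proof.* The function $h=u-\rho_v$ solves $h_t=\operatorname{div}(\nabla h-h\nabla v)-\partial_t\rho_v$. By $L^1$ contraction,
$$\|h(t)\|_1\le\|h(s)\|_1+\int_s^t\|\partial_t\rho_v\|_1 .$$
Now average over $s\in[t-1,t]$. ∎

**Lemma 2.** *Let $\lambda(t)\ge1$ be continuous, and let $P(t)\in C^1(\Sigma)$ satisfy $\|P\|_\infty\le C\lambda$ and $\|\nabla P\|_\infty\le C\lambda^{3/2}$. If*
$$
\sup_{t-1\le s\le t}\Big(\Big|\log\frac{\lambda(s)}{\lambda(t)}\Big|+\|u(s)-P(t)\|_1\Big)\to0\qquad(t\to\infty),
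$$
*then $\|u(t)-P(t)\|_\infty=o(\lambda(t))$.*

*Proof.* Choose $T$ so that $\lambda(s)\le2e^{(t-s)/2}\lambda(t)$ for $T\le s\le t$. Put $m(t)=1+\sup_{T\le s\le t}\|u(s)\|_\infty/\lambda(s)$. The equation for $w$ gives $\|w\|_\infty\le Cm\lambda$ and $\|w\|_1\le C$. Since $|\nabla G|\le C/d$, it follows that $\|\nabla v\|_\infty\le C(m\lambda)^{1/2}$.

Fix $\theta\in(0,1)$ and put $\ell=\theta/(m(t)\lambda(t))$. Duhamel's formula on $[t-\ell,t]$ and the standard heat kernel bounds give
$$
\begin{aligned}
\|u(t)-P(t)\|_\infty&\le \frac C\ell\|u(t-\ell)-P(t)\|_1+C\sqrt\ell\Big(\|\nabla P(t)\|_\infty+\sup_{[t-\ell,t]}\|u\nabla v\|_\infty\Big)\\
&\le\big(\theta^{-1}o(1)+C\sqrt\theta\big)\,m(t)\lambda(t).
\end{aligned}
$$
Since $\theta$ is arbitrary, $\|u-P\|_\infty=o(m\lambda)$. In particular $\|u\|_\infty/\lambda\le C+m/2$ for large $t$, so $m$ is bounded. ∎

**Proof of Theorem C(i).** The bound $E(t)\le E(1)$ gives
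$$\tfrac12\|v\|^2\le C+\int uv\le C+C\|u\|_\infty\|v\|.$$
Hence $\|v(t)\|\to\infty$ implies $\|u(t)\|_\infty\to\infty$. It remains to prove:
$$
\text{if }\liminf_{t\to\infty}\|v(t)\|<\infty,\text{ then the solution converges uniformly to a steady state.} \tag{2.2}
$$

Let $v$ lie in a bounded subset of $X$. By Trudinger's inequality, $\rho_v^{\pm1}$ is bounded in every $L^q$ with $q<\infty$. Hence $\bar f\le C$ and $\|f-\bar f\|_6\le C\|\nabla f\|_{3/2}\le C\sqrt I$. Because $\int\rho_v(f^2-1)=0$, this gives $\|f^2-1\|_3\le C(\sqrt I+I)$. Together with (2.1), we obtain
$$
\|u-\rho_v\|_2+\|J'(v)\|\le C(\sqrt D+D),\qquad \int u\log\frac u{\rho_v}\le\int\rho_v(f^2-1)^2\le C(D+D^2). \tag{2.3}
$$

Under the hypothesis of (2.2), $E$ decreases to a finite limit $E_\infty$, so $\int_1^\infty D<\infty$. The oscillation of $v$ in $X$ over $[t,t+1]$ then tends to zero. Hence there are $t_n\to\infty$ with $v(t_n)$ bounded and $D(t_n)\to0$. By (2.3) and the compactness of $v\mapsto\mathcal G\rho_v$, a subsequence of $v(t_n)$ converges to a critical point $v_*$ of $J$. This point is smooth, and $J(v_*)=E_\infty$.

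The functional $J$ is real analytic on $X$, and $J''(v_*)$ is the identity plus a compact operator. The Łojasiewicz–Simon inequality [6] therefore gives $\theta\in(0,\frac12]$ such that
$$|J(v)-J(v_*)|^{1-\theta}\le C\|J'(v)\|$$
in a ball about $v_*$.

For large $t$ with $v(t)$ in this ball, (2.3) yields $(E-E_\infty)^{1-\theta}\le C\sqrt D$; this is trivial when $D\ge1$. Thus
$$\|v_t\|\le-C\frac d{dt}(E-E_\infty)^\theta$$
as long as $E>E_\infty$, and $v$ is constant once $E=E_\infty$. Integrating from a late $t_n$ shows that $v(t)$ stays in the ball and converges to $v_*$.

Lemma 1 now gives $u\to\rho_{v_*}$ in $L^1$. Lemma 2 with $\lambda=1$ makes the convergence uniform. Uniform convergence of $w$ and $v$ follows from (1.1). ∎

## 3. Bubbles

In Sections 3–6 we take $M=8\pi$.

### 3.1. Definition

Put $\Gamma=\Gamma_p=e^{4\pi(R(p)-G(\cdot,p))}$. In an isothermal chart with $g=e^\nu|dy|^2$, the function $H(y,y')=G(y,y')+\frac1{2\pi}\log|y-y'|$ is smooth and symmetric, and $R(y)=H(y,y)+\nu(y)/4\pi$. Hence $\Gamma_p(x)$ is smooth in $(x,p)$ and $\Gamma=d^2(1+O(d))$, where $d=d(\cdot,p)$. Moreover $\Gamma\asymp d^2$, and $\Delta\log\Gamma=-4\pi/A$ away from $p$.

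Centre the chart at $p$ and write $\Gamma=|y|^2e^h$. Replacing $y$ by $ye^{F(y)}$, with $F$ a suitable holomorphic quadratic polynomial, removes the harmonic part of the 2-jet of $h$. We always use the resulting coordinate. In it, uniformly in $p$,
$$
h=-\frac\pi A|y|^2+O(|y|^3),\qquad\nu(0)=0,\qquad\nabla\nu(0)=4\pi\nabla R(p),\qquad\Delta\nu(0)=-2K(p). \tag{3.1}
$$
The third identity follows from $\nabla h(0)=0$ and the symmetry of $H$.

Define
$$
a=\frac{|\nabla\Gamma|^2}{4\Gamma}+\frac\pi A\Gamma .
$$
In the chart, the first term equals $e^{h-\nu}\big(1+y\cdot\nabla h+\frac14|y|^2|\nabla h|^2\big)$. So $a$ is positive and smooth in $(x,p)$, and $ae^\nu=1-\frac{2\pi}A|y|^2+O(|y|^3)$. Consequently
$$
(a-1)e^\nu=-4\pi\nabla R(p)\cdot y+q_2(y)+O(|y|^3). \tag{3.2}
$$
Here $q_2$ is a quadratic form whose mean over the circle of radius $|y|$ is $\frac12\hat\kappa(p)|y|^2$, where
$$
\hat\kappa=\kappa-8\pi^2|\nabla R|^2 .
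$$

Fix $\bar\varepsilon=\frac1{10}\min\{1,\operatorname{inj}\Sigma\}$. For $\xi=(L,p)$ with $\varepsilon=e^{-L}\le\bar\varepsilon$, set
$$
Q=Q_\xi=\frac{8\varepsilon^2}{(\varepsilon^2+\Gamma_p)^2},\qquad V=V_\xi=\log Q,\qquad r=\varepsilon+d(\cdot,p).
$$
Then $Q\asymp\varepsilon^2r^{-4}$, $|\nabla V|\le C/r$, $\int Qr\le C\varepsilon$ and $|a-1|\le Cr$. Taking the divergence of $\nabla V=-\frac{2\Gamma}{\varepsilon^2+\Gamma}\nabla\log\Gamma$ gives the exact identity
$$
-\Delta V+\frac{8\pi}A=Q\Big(a+\frac{\pi\varepsilon^2}A\Big). \tag{3.3}
$$

We use the following notation, all of which depends on $\xi$:
$$
\langle\psi\rangle=\frac{\int Q\psi}{\int Q},\qquad[\psi]=\Big(\int Q|\psi-\langle\psi\rangle|^4\Big)^{1/4},\qquad\operatorname{Cov}(\psi,\chi)=\int\rho_V(\psi-\langle\psi\rangle)\chi .
$$
By (3.3) and the definition of $J$,
$$
J'(V)\psi=\int Q(a-1)(\psi-\langle\psi\rangle),\qquad J''(V)(\psi,\chi)=(\psi,\chi)-\operatorname{Cov}(\psi,\chi). \tag{3.4}
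$$

### 3.2. Weighted inequalities

Let $r_k=2^k\varepsilon$, and let $N\ge1$ be the largest integer with $r_N\le2\bar\varepsilon$. Then $N\le CL$. Cover $\Sigma$ by
$$
\Omega_0=\{d<r_1\},\qquad\Omega_k=\{r_{k-1}<d<r_{k+1}\}\quad(0<k<N),\qquad\Omega_N=\{d>r_{N-1}\}.
$$
Write $\psi_k$ for the mean of $\psi$ over $\Omega_k$, and put $|\psi|_{q,k}=\big(|\Omega_k|^{-1}\int_{\Omega_k}|\psi|^q\big)^{1/q}$.

After rescaling by $r_k$, the Poincaré, Sobolev and Trudinger inequalities hold uniformly on these sets. Consecutive sets overlap in a fixed proportion of their area. Hence
$$
|\psi_k-\psi_j|\le C\sqrt{|k-j|}\,\|\psi\|,\qquad\big|e^{|\psi-\psi_k|}\big|_{1,k}\le Ce^{C\|\psi\|^2}. \tag{3.5}
$$
Since $Q\asymp4^{-k}r_k^{-2}$ on $\Omega_k$, it follows that
$$
\int_{\Omega_k}Qe^{|\psi-\psi_0|}\le C\,3^{-k}e^{C\|\psi\|^2}. \tag{3.6}
$$
Applying this to $\psi/\|\psi\|$ and summing over $k$ gives
$$
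|\langle\psi\rangle-\psi_0|+[\psi]+\varepsilon^{-1}\int Qr\,|\psi-\langle\psi\rangle|\le C\|\psi\|. \tag{3.7}
$$

Now let $v=V+\varphi$ with $\|\varphi\|\le\Lambda$. Jensen's inequality gives $\rho_{V+\theta\varphi}\le\rho_Ve^{|\varphi-\langle\varphi\rangle|}$ for $0\le\theta\le1$. The first two $\theta$-derivatives of $\int\rho_{V+\theta\varphi}\psi$ are the centred mixed moments of $(\varphi,\psi)$ and of $(\varphi,\varphi,\psi)$ with respect to $\rho_{V+\theta\varphi}$. Hölder's inequality and (3.6) therefore give, with constants depending on $\Lambda$,
$$
\|\rho_v-\rho_V\|_1\le C[\varphi],\qquad\int\rho_v|\psi-\langle\psi\rangle|\le C\|\psi\|, \tag{3.8}
$$
$$
J'(v)\psi=J'(V)\psi+J''(V)(\varphi,\psi)+O\big([\varphi]^2\|\psi\|\big). \tag{3.9}
$$

*Rescaled limits.* Let $U(z)=8(1+|z|^2)^{-2}$. Suppose that $\varepsilon_n\to0$ and $\|\psi_n\|\le C$. In the variable $z=y/\varepsilon_n$, a subsequence of $\psi_n-\langle\psi_n\rangle$ converges a.e. and weakly in $H^1_{\rm loc}(\mathbb R^2)$ to some $\hat\psi$, and $\int|\nabla\hat\psi|^2\le\liminf\|\psi_n\|^2$. Estimate (3.6), applied to multiples of $\psi_n$, gives tightness and uniform integrability. Hence integrals of powers and exponentials of $\psi_n-\langle\psi_n\rangle$ against $Q$ converge to the corresponding integrals against $U$.

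### 3.3. Derivatives in the parameters

Give the parameter space the metric $dL^2+e^{2L}g$, with distance denoted by $\operatorname{dist}$. We use the orthonormal frame $\partial_0=\partial_L$, $\partial_i=\varepsilon e_i$ $(i=1,2)$, where $e_1,e_2$ is a local orthonormal frame on $\Sigma$ acting on $p$. Put $Z_i=\partial_iV$. Since $|\nabla_p\Gamma|\le Cr$ and $|\nabla_p^2\Gamma|\le C$, we have $|Z_i|+|\partial_jZ_i|\le C$.

**Lemma 3.** *Uniformly in $\xi$,*
$$
\operatorname{Cov}(Z_i,Z_j)=\tfrac{32\pi}3\delta_{ij}+O(\varepsilon),\qquad|J'(V)\psi|+|J''(V)(Z_i,\psi)|\le C\varepsilon\|\psi\|, \tag{3.10}
$$
$$
J'(V)Z_0=-16\pi\hat\kappa(p)\,\varepsilon^2L+O(\varepsilon^2),\qquad J'(V)Z_i=-32\pi^2\varepsilon\,e_iR(p)+O(\varepsilon^2)\quad(i=1,2). \tag{3.11}
$$
*Moreover, there is $c>0$ such that, for small $\varepsilon$,*
$$
J''(V)(\psi,\psi)\ge c\|\psi\|^2-C\sum_{i=0}^2\operatorname{Cov}(\psi,Z_i)^2. \tag{3.12}
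$$

*Proof.* Align the $y$-axes with $e_1,e_2$, and put
$$
z=\frac y\varepsilon,\qquad Y_0=2\,\frac{1-|z|^2}{1+|z|^2},\qquad Y_i=\frac{4z_i}{1+|z|^2}.
$$
By (3.1) and $e_i\Gamma=-2y_i+O(|y|^2)$, in a fixed coordinate disc we have
$$Q=\varepsilon^{-2}U(z)\big(1+O(|y|^2)\big),\qquad Z_i=Y_i(z)+O(\varepsilon).$$
Outside that disc, $Q=O(\varepsilon^2)$.

The metric $U|dz|^2$ is the round sphere of area $8\pi$. Its first three distinct eigenvalues are $0,1,3$. The $Y_i$ span the eigenspace for the eigenvalue $1$, and $\int UY_iY_j=\frac{32\pi}3\delta_{ij}$. This gives $\int Q=8\pi+O(\varepsilon)$, $\langle Z_i\rangle=O(\varepsilon)$ and the first formula of (3.10).

The bound on $J'(V)$ follows from (3.4) and (3.7). To bound $J''(V)(Z_i,\psi)$, apply $\partial_i$ to the first formula of (3.4). Then use (3.7) together with $|\partial_iQ|\le CQ$, $|\partial_ia|\le C\varepsilon$ and $|\partial_i\langle\psi\rangle|\le C\|\psi\|$.

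By (3.2), (3.4) and $\int Qr^3=O(\varepsilon^2)$,
$$
J'(V)Z_i=\int_{|z|<c/\varepsilon}UY_i\,\big(-4\pi\varepsilon\nabla R(p)\cdot z+\varepsilon^2q_2(z)\big)\,dz+O(\varepsilon^2).
$$
Odd terms integrate to zero. Now (3.11) follows from
$$
\int_{|z|<c/\varepsilon}UY_0|z|^2=-32\pi L+O(1),\qquad\int_{|z|<c/\varepsilon}UY_iz_i=8\pi+O(\varepsilon^2)\quad(i=1,2).
$$

By (3.10), $\|Z_i\|\le C$, and it suffices to prove (3.12) when all $\operatorname{Cov}(\psi,Z_i)$ vanish. If this fails, there are $\varepsilon_n\to0$ and such $\psi_n$ with $\|\psi_n\|=1$ and $J''(V_{\xi_n})(\psi_n,\psi_n)\le1/n$. A rescaled limit $\hat\psi$ is orthogonal to $1,Y_0,Y_1,Y_2$ in $L^2(U\,dz)$ and satisfies $\int|\nabla\hat\psi|^2\le1\le\int U\hat\psi^2$. Since a point has zero capacity, $\hat\psi\in H^1(S^2)$. Hence $\int|\nabla\hat\psi|^2\ge3\int U\hat\psi^2$, a contradiction. ∎

We record three consequences. First, $\xi\mapsto V_\xi$ has bounded derivative both in $X$ and in $L^\infty$. Second, $\|V_\xi\|\to\infty$ if and only if $\varepsilon\to0$, because $\rho_V$ concentrates as $\varepsilon\to0$. Third, integrating (3.11) gives
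$$
|J(V_\xi)-J(V_{\xi'})|\le C\big(\varepsilon+\varepsilon'+d(p,p')\big). \tag{3.13}
$$
In particular, $J(V_\xi)$ is bounded.

## 4. Two estimates

The first estimate says that bounded energy implies bounded distance from a bubble.

**Lemma 4.** *For every continuous $v\in X$ there is $\xi$ with $J(v)\ge\frac14\|v-V_\xi\|^2-C$, where $C$ depends only on $(\Sigma,g)$.*

*Proof.* For $x\in\Sigma$ and $0<\ell\le\bar\varepsilon$, put
$$\sigma(x,\ell)=2\log\ell+\frac1{|B_\ell(x)|}\int_{B_\ell(x)}v .$$
Choose $(p,\varepsilon)$ maximizing $\sigma$, and let $\varphi=v-V_\xi$. Add a constant to $v$ so that $\langle\varphi\rangle=0$. By (3.7), $\max\sigma=\sigma(p,\varepsilon)\le C+C\|\varphi\|$.

Fix $c\le\frac12$ with $cr\le\bar\varepsilon$ on $\Sigma$. For each $x$, let $B^x$ be the largest ball about $x$ of radius $\ell\le c\,r(x)$ such that $\int_{B^x}|\nabla\varphi|^2\le1$. Since $|\nabla V|\le C/r$, we have $\int_{B^x}|\nabla v|^2\le C$. Trudinger's inequality gives
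$$
\int_{B^x}e^v\le Ce^{\sigma(x,\ell)}\le Ce^{C\|\varphi\|}.
$$

By the Besicovitch covering theorem, $\Omega_k$ is covered by such balls with centres in $\Omega_k$ and bounded overlap. At most $C$ of them have radius $c\,r(x)$. On each of the others $\int|\nabla\varphi|^2=1$, so there are at most $C\|\varphi\|^2$ of those. Therefore
$$\int_{\Omega_k}e^v\le C(1+\|\varphi\|^2)e^{C\|\varphi\|}.$$
Use this bound for $k\le C_1(1+\|\varphi\|^2)$, with $C_1$ large, and use (3.6) for the remaining $k$. This gives $\log\int e^v\le C(1+\|\varphi\|)$. Finally,
$$
J(v)=J(V)+J'(V)\varphi+\tfrac12\|\varphi\|^2-8\pi\log\frac{\int e^v}{\int Q}\ \ge\ \tfrac12\|\varphi\|^2-C\|\varphi\|-C.\qquad∎
$$

In particular, $E$ is bounded below. Hence every solution of mass $8\pi$ satisfies
$$
\int_1^\infty D\,dt<\infty. \tag{4.1}
$$

The second estimate controls the last term of (2.1). Put
$$\mathcal N(h)=\sum_{k=0}^Nr_k^2|h|_{2,k}.$$

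**Lemma 5.** *(a) If $\int h=0$, then $\|h\|_1+[\mathcal Gh]\le C\mathcal N(h)$ and $\|\mathcal Gh\|\le C\sqrt L\,\mathcal N(h)$.*

*(b) If $v=V_\xi+\varphi$ with $\|\varphi\|\le\Lambda$, then*
$$
\mathcal N(u-\rho_v)\le C_\Lambda\big(\varepsilon\sqrt{LI}\;e^{C\|\varphi\|\sqrt L}+I\big)\le C'_\Lambda\big(\sqrt{\varepsilon I}+I\big). \tag{4.2}
$$

*Proof.* (a) The bound $\|h\|_1\le C\mathcal N(h)$ is clear. By (3.5),
$$(\mathcal Gh,\psi)=\int h(\psi-\psi_0)\le C\sqrt L\,\mathcal N(h)\|\psi\|.$$
To bound $[\mathcal Gh]$, it suffices by Minkowski's inequality to show that $[G(\cdot,x')]\le C$ for all $x'$. Since $G=-\frac1{2\pi}\log d+O(1)$, this follows from
$$
\int Q(x)\Big|\log\frac{d(x,x')}{r(x')}\Big|^4dx\le C .
$$
To check this bound, split the domain. Where $d(x,x')<r(x')/2$, we have $Q(x)\le Cr(x')^{-2}$, and scaling bounds the integral. Elsewhere $\frac12\le d(x,x')/r(x')\le2r(x)/\varepsilon$, and we use $\int Qr\le C\varepsilon$.

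(b) Constants may now depend on $\Lambda$. Put
$$m_k=4^{-k}e^{\varphi_k-\varphi_0},\qquad I_k=\int_{\Omega_k}\rho_v|\nabla f|^2 .$$
By (3.6) and Jensen's inequality, $\int Qe^{\varphi-\varphi_0}\asymp1$. Hence $\rho_v\asymp r_k^{-2}m_ke^{\varphi-\varphi_k}$ on $\Omega_k$. By (3.5),
$$
\big|(r_k^2\rho_v/m_k)^{\pm1}\big|_{6,k}\le C,\qquad m_k\le Cm_j\quad(j\le k),\qquad\sum_km_k\le C .
$$
The Sobolev–Poincaré and Hölder inequalities give
$$|f-f_k|_{6,k}\le Cr_k|\nabla f|_{3/2,k}\le Cr_k\sqrt{I_k/m_k}.$$
Summing along the chain $\Omega_0,\dots,\Omega_k$, we find
$$
|f-f_0|_{6,k}\le Cr_km_k^{-1/2}\alpha_k,\qquad\text{where }\ \alpha_k=\sum_{j\le k}2^{j-k}\sqrt{I_j}.
$$
Young's convolution inequality gives $\sum_k\alpha_k^2\le CI$. Also $f_0\le|\sqrt u|_{2,0}\,|\rho_v^{-1/2}|_{2,0}\le C$. Writing $f^2-f_0^2=2f_0(f-f_0)+(f-f_0)^2$, we obtain
$$
r_k^2|u-f_0^2\rho_v|_{2,k}\le Cm_k|f^2-f_0^2|_{3,k}\le C\big(r_k\sqrt{m_k}\,\alpha_k+\alpha_k^2\big).
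$$

Now $r_k^2m_k=\varepsilon^2e^{\varphi_k-\varphi_0}\le\varepsilon^2e^{C\|\varphi\|\sqrt L}$. Summing over $k\le N\le CL$ with the Cauchy–Schwarz inequality gives the first bound in (4.2) for $\mathcal N(u-f_0^2\rho_v)$. We may replace $f_0^2$ by $1$, because $8\pi|1-f_0^2|\le\|u-f_0^2\rho_v\|_1$ and $\mathcal N(\rho_v)\le C$. The second bound holds because $\sqrt{\varepsilon L}\,e^{C\Lambda\sqrt L}$ is bounded. ∎

## 5. Equations for the scale and the centre

Let $\mathcal T(\Lambda,\delta)$ be the open set of those $v\in X$ for which some $\xi'$ satisfies
$$
\varepsilon'<\delta,\qquad\|v-V_{\xi'}\|<\Lambda,\qquad[v-V_{\xi'}]_{\xi'}<\delta. \tag{5.1}
$$
The remainder is thus only bounded in $X$, and is small in the weaker norm $[\cdot]$. In this section, constants may depend on $\Lambda$, and $\delta$ is small in terms of $\Lambda$.

**Lemma 6.** *There is a $C^1$ map $v\mapsto\xi(v)$ on $\mathcal T(\Lambda,\delta)$ such that $\varphi=v-V_{\xi(v)}$ satisfies*
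$$
\operatorname{Cov}(\varphi,Z_i)=0\qquad(i=0,1,2), \tag{5.2}
$$
*and $\operatorname{dist}(\xi(v),\xi')\le C[v-V_{\xi'}]_{\xi'}$ for every $\xi'$ as in (5.1). In particular, $\|\varphi\|\le\Lambda+1$ and $\varepsilon+[\varphi]\le C\delta$.*

*Proof.* Let $F_i(\xi)=\operatorname{Cov}_\xi(v-V_\xi,Z_i)$. By (3.10) and the bounds on $Z_i$ and $\partial_jZ_i$,
$$
\partial_jF_i=-\tfrac{32\pi}3\delta_{ij}+O\big(\varepsilon+[v-V_\xi]_\xi\big). \tag{5.3}
$$
For $\operatorname{dist}(\xi,\xi')\le1$, the error is $O(\delta+\operatorname{dist}(\xi,\xi'))$. Also $|F(\xi')|\le C[v-V_{\xi'}]_{\xi'}$.

Apply the inverse function theorem in the coordinates $(L-L',y/\varepsilon')$ centred at $\xi'$. It shows that $F$ has exactly one zero in a ball of fixed small radius about $\xi'$. This zero satisfies the stated bound and is $C^1$ in $v$.

Suppose that $\xi''$ also satisfies (5.1). Then (3.8) gives $\|Q_{\xi'}-Q_{\xi''}\|_1\le C\delta$. This forces $\operatorname{dist}(\xi',\xi'')\to0$ as $\delta\to0$. Indeed, otherwise a subsequence of $Q_{\xi''}$, rescaled at $\xi'$, would converge a.e. either to $0$ or to a dilated translate of $U$ different from $U$. Hence $\xi'$ and $\xi''$ produce the same zero. ∎

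**Proposition 7.** *While $v(t)\in\mathcal T(\Lambda,\delta)$, the parameters $(L,p)=\xi(v(t))$ satisfy $|\dot L|+|\dot p|/\varepsilon\le C\sqrt D$ and*
$$
\dot L=\tfrac32\hat\kappa(p)\,\varepsilon^2L+O(\mathcal R),\qquad\dot p=3\pi\varepsilon^2\nabla R(p)+O(\varepsilon\mathcal R), \tag{5.4}
$$
*where $\mathcal R=\varepsilon^2+\varepsilon\sqrt{LD}+D$.*

*Proof.* Put $\Theta=\mathcal N(u-\rho_v)$, $\zeta=\mathcal G(u-\rho_v)$ and $\chi=\varphi-\zeta$. By (2.1) and (3.9),
$$
J''(V)(\varphi,\psi)=-(v_t,\psi)-J'(V)\psi+(\zeta,\psi)+O([\varphi]^2\|\psi\|). \tag{5.5}
$$

*Step 1: the remainder.* Subtracting $J''(V)(\zeta,\psi)$ from (5.5) gives
$$
J''(V)(\chi,\psi)=-(v_t,\psi)-J'(V)\psi+\operatorname{Cov}(\zeta,\psi)+O([\varphi]^2\|\psi\|).
$$
By Lemma 5(a), $[\zeta]\le C\Theta$. By (5.2), $\operatorname{Cov}(\chi,Z_i)=O(\Theta)$. Taking $\psi=\chi$ and using (3.10) and (3.12), we obtain
$$\|\chi\|\le C\big(\sqrt D+\varepsilon+\Theta+[\varphi]^2\big).$$
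Since $[\varphi]\le C\|\chi\|+C\Theta$ and $[\varphi]\le C\delta$, the quadratic term can be absorbed. Thus
$$
[\varphi]\le C(\sqrt D+\varepsilon+\Theta),\qquad\|\varphi\|\le C(\sqrt D+\varepsilon+\sqrt L\,\Theta). \tag{5.6}
$$

*Step 2: removing the exponential factor in (4.2).* If $D\ge\varepsilon$, the second bound in (4.2) gives $\Theta\le CD$. If $D\le\varepsilon$, it gives $\Theta\le C\varepsilon$. In that case $\|\varphi\|\le C\sqrt\varepsilon$ by (5.6), so the exponential in the first bound of (4.2) is bounded. In both cases,
$$
\Theta\le C(\varepsilon\sqrt{LD}+D),\qquad[\varphi]\le C(\sqrt D+\varepsilon). \tag{5.7}
$$
The second inequality follows from (5.6) if $D\le1$, and is trivial if $D\ge1$. Consequently $\Theta+[\varphi]^2+\varepsilon\|\varphi\|\le C\mathcal R$.

*Step 3: the parameters.* Take $\psi=Z_i$ in (5.5). We have $|(\zeta,Z_i)|\le\|u-\rho_v\|_1\|Z_i\|_\infty\le C\Theta$. By (3.10),
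$$J''(V)(\varphi,Z_i)=O(\varepsilon\|\varphi\|),\qquad (v_t,Z_i)=\operatorname{Cov}(v_t,Z_i)+O(\varepsilon\sqrt D).$$
Hence
$$
\operatorname{Cov}(v_t,Z_i)=-J'(V)Z_i+O(\mathcal R).
$$
Let $\dot\xi=(\dot L,\dot p/\varepsilon)$. Differentiating (5.2) in time and using (5.3) gives
$$
\tfrac{32\pi}3\dot\xi_i=\operatorname{Cov}(v_t,Z_i)+O\big((\varepsilon+[\varphi])|\dot\xi|\big).
$$
It follows that $|\dot\xi|\le C\sqrt D$. By (5.7), the last error term is then $O(\mathcal R)$. Now (3.11) gives (5.4). ∎

We will use that, for every $\eta>0$,
$$
\mathcal R\le(\eta+L^{-1})\,\varepsilon^2L+(1+\eta^{-1})D. \tag{5.8}
$$

## 6. Proof of Theorem A

### Part (i)

Suppose that the solution does not converge. By (2.2), $\|v(t)\|\to\infty$. Since $J(v(t))\le E(1)$, Lemma 4 gives $\xi'(t)$ and a constant $\Lambda'$ with $\|v(t)-V_{\xi'(t)}\|\le\Lambda'$. Necessarily $\varepsilon'(t)\to0$.

**Step 1: closeness to a bubble.** We claim that there is $\Lambda$ such that, for every $\delta>0$, $v(t)\in\mathcal T(\Lambda,\delta)$ for all large $t$.

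It suffices to show that every sequence $t_n\to\infty$ has a subsequence and parameters $\xi_n''$ with
$$\varepsilon_n''\to0,\qquad \|v(t_n)-V_{\xi_n''}\|\le C(\Lambda'),\qquad [v(t_n)-V_{\xi_n''}]_{\xi_n''}\to0 .$$
By (4.1), moving $t_n$ by at most $1$ changes $v(t_n)$ by $o(1)$ in $X$. We may therefore assume $D(t_n)\to0$. Then $\|v_t(t_n)\|\to0$, and $\|(u-\rho_v)(t_n)\|_1\to0$ by Lemma 5.

Write $\xi_n'=\xi'(t_n)$. Let $\hat\varphi$ be a rescaled limit of $v(t_n)-V_{\xi_n'}$, and put $\hat\rho=8\pi Ue^{\hat\varphi}/\int Ue^{\hat\varphi}$. Test (2.1) with $\psi(y/\varepsilon_n')$, where $\psi\in C_c^\infty(\mathbb R^2)$. In the limit,
$$-\Delta\log\hat\rho=\hat\rho\quad\text{in }\mathbb R^2,\qquad\int\hat\rho=8\pi .$$
By Chen and Li [5], every solution of this equation with finite mass has the form $\hat\rho=\mu^{-2}U((z-z_0)/\mu)$.

By (3.6), $\int\hat\rho^2/U\le C(\Lambda')$. This confines $(\mu,z_0)$ to a compact subset of $(0,\infty)\times\mathbb R^2$ depending only on $\Lambda'$. Let $\xi_n''$ have scale $\mu\varepsilon_n'$ and centre $y=\varepsilon_n'z_0$. Then $\operatorname{dist}(\xi_n',\xi_n'')\le C(\Lambda')$, and the rescaled limit of $v(t_n)-V_{\xi_n''}$ is zero. This proves the claim.

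Lemma 6 and Proposition 7 therefore apply for all large $t$, and $\varepsilon+[\varphi]\to0$.

**Step 2: the profile.** By (3.8), $\|\partial_t\rho_v\|_1\le C\|v_t\|$. Lemmas 5 and 1 then give $\|u-\rho_v\|_1\to0$. By (3.8) again, $\|u-Q_{\xi(t)}\|_1\to0$.

Moreover $\int_{t-1}^t|\dot\xi|\to0$ by (4.1). So Lemma 2 applies with $\lambda=\varepsilon^{-2}$ and $P=Q_\xi$. Since $\Gamma=d^2(1+O(d))$, this proves (1.2). In particular, $\|u\|_\infty\sim8e^{2L}$.

**Step 3: the location.** Introduce the time $\tau$ by $d\tau=\varepsilon^2dt$. By (5.4) and (5.8), $|\dot L|/L\le C(\varepsilon^2+D)$. Since $L\to\infty$ and $D$ is integrable, $\tau\to\infty$. In the new time,
$$
\frac{dp}{d\tau}=3\pi\nabla R(p)+\beta,\qquad|\beta|\,d\tau\le C\varepsilon L\,d\tau+C\varepsilon D\,dt .
$$
Thus $\int_\tau^{\tau+1}|\beta|\to0$. Let $\Phi_s$ be the flow of $3\pi\nabla R$. Gronwall's inequality gives
$$
\sup_{0\le s\le1}d\big(p(\tau+s),\Phi_s(p(\tau))\big)\to0. \tag{6.1}
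$$

The set $\omega$ is compact and connected because $p$ is continuous. We conclude with a standard argument (compare [2]). Suppose that $q\in\omega$ is not critical. By Sard's theorem, there is a regular value $c$ with $R(q)<c<R(\Phi_1q)$. The map $\Phi_1$ sends $\{R\ge c\}$ into a compact subset of $\{R>c\}$.

Choose a large $\tau_0$ with $p(\tau_0)$ close to $q$. By (6.1) and induction, $R(p(\tau_0+n))\ge c$ for all $n\ge1$. By (6.1) again, $\liminf R(p(\tau))\ge c>R(q)$. This contradicts $q\in\omega$.

Hence $\nabla R=0$ on $\omega$, and so $\hat\kappa=\kappa$ on $\omega$.

**Step 4: the rate.** Put $\Psi=e^{2L}/L=1/(\varepsilon^2L)$. Then $\dot\Psi=(2-L^{-1})\dot L\,\Psi$. Fix $\eta>0$. By (5.4) and (5.8), we can write
$$
\dot\Psi=\beta_1+\beta_2\Psi,\qquad\limsup_{t\to\infty}|\beta_1-3\hat\kappa(p)|\le C\eta,\qquad|\beta_2|\le C_\eta D .
$$
The integrating factor $\exp\int_t^\infty\beta_2$ tends to $1$. Integrating, and then letting $\eta\to0$, gives
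$$
3\min_\omega\kappa\le\liminf_{t\to\infty}\frac{\Psi}t\le\limsup_{t\to\infty}\frac\Psi t\le3\max_\omega\kappa .
$$
Since $\|u\|_\infty\sim8L\Psi\sim4\Psi\log\Psi$, we obtain (1.3). ∎

### Part (ii)

The rate follows from part (i), since $u(t)\rightharpoonup8\pi\delta_q$ forces $\omega=\{q\}$. We prove existence by a shooting argument of Ważewski type. The target ball about $q$ will shrink faster than the centre can move, which is why no nondegeneracy is needed.

Put $\gamma=\kappa(q)/2$ and fix a small $\delta$. Let $\varepsilon_0=e^{-L_0}$ be much smaller, and put $b_0=\sqrt{\varepsilon_0}$. Constants below do not depend on $\varepsilon_0$. For $p_0\in\overline{B_{b_0}(q)}$ and $\xi_0=(L_0,p_0)$, take
$$
u_0=\rho_{V_{\xi_0}},\qquad w_0=-\Delta V_{\xi_0}+8\pi/A .
$$
These data are smooth, and they are positive by (3.3). They satisfy $v(0)=V_{\xi_0}$ in $X$, $\xi(0)=\xi_0$ and $E(0)=J(V_{\xi_0})$. Define
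$$
b(t)=b_0\exp\Big(-\int_0^t(\gamma\varepsilon^2L+D)\Big).
$$
Let $[0,T)$ be the maximal interval on which $v\in\mathcal T(1,\delta)$ and $d(p,q)<2b$.

On this interval, (3.9), (3.10), (3.12) and (5.2) give $J(v)\ge J(V_\xi)-C\varepsilon+c\|\varphi\|^2$. The energy identity and (3.13) then yield
$$
c\|\varphi\|^2+\int_0^tD\le C(\varepsilon+b_0). \tag{6.2}
$$
In particular, $\int_0^tD\le C$.

For small $\delta$ and $b_0$, (5.4) and (5.8) give $\dot L\ge2\gamma\varepsilon^2L-CD$. Integrating, we find
$$
\varepsilon\le C\varepsilon_0(b/b_0)^2=Cb^2. \tag{6.3}
$$
By (6.2) and (6.3), $\varepsilon+\|\varphi\|^2\le Cb_0$. So for small $\varepsilon_0$, the function $v$ does not approach the boundary of $\mathcal T(1,\delta)$. If $T<\infty$, then necessarily $d(p,q)=2b$ at time $T$.

Since $\nabla R(q)=0$, (5.4) and (6.3) also give, for small $\varepsilon_0$,
$$
|\dot p|\le C\varepsilon^2b+Cb^2(\varepsilon^2L+D)<b\,(\gamma\varepsilon^2L+D)=-\dot b .
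$$
Hence $d(p,q)-b$ is strictly increasing on $[0,T)$.

Suppose that for every $p_0$ this function has a zero $t_0=t_0(p_0)\in[0,T)$. On bounded time intervals, both $v(t)$ and $\int_0^tD=E(0)-E(t)$ depend continuously on the data. By strict monotonicity, $t_0$ is continuous in $p_0$. It vanishes for $p_0\in\partial B_{b_0}(q)$. Therefore
$$
p_0\mapsto\exp_q\Big(\frac{b_0}{b(t_0)}\exp_q^{-1}p(t_0)\Big)
$$
is a retraction of a closed disc onto its boundary, which is impossible.

Hence for some $p_0$ we have $T=\infty$ and $d(p,q)<b$ for all $t$. If $\int_0^\infty\varepsilon^2L$ were finite, then $L$ would be bounded by (5.4) and (5.8). But then $\varepsilon^2L$ would be bounded away from zero, a contradiction. So $b\to0$, and therefore $\varepsilon\to0$ and $p\to q$.

By (3.6), $\rho_v\rightharpoonup8\pi\delta_q$. In particular, the solution does not converge to a steady state. Step 2 above gives $\|u-\rho_v\|_1\to0$, so $u(t)\rightharpoonup8\pi\delta_q$. ∎

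## 7. Proof of Theorem C(ii)

As in [7], we combine instability of all steady states with backward uniqueness. At $M=8\pi$ we also need the equality case of Hersch's inequality; compare the instability of solutions of Nirenberg's problem [10]. No compactness of the set of steady states is required.

The set $\mathcal P_M$ is open in an affine space modelled on the separable Banach space
$$\mathcal Z=\{(\alpha,\beta)\in C^1\times C^1:\bar\alpha=0\}.$$
Write the first equation of (1.1) as
$$u_t-\Delta u=-\nabla u\cdot\nabla\mathcal Gw+u(w-\bar w).$$
The right side is a bounded bilinear map $C^1\times C^1\to C^0$. By Duhamel's formula, the time-one map $S:\mathcal P_M\to\mathcal P_M$ is therefore $C^1$. Its derivative is obtained by solving
$$
\alpha_t=\Delta\alpha-\operatorname{div}(\alpha\nabla v+u\nabla\mathcal G\beta),\qquad\beta_t=\alpha-\beta. \tag{7.1}
$$
Parabolic smoothing gives $\|\alpha(t)\|_{C^{1,1/2}}\le Ct^{-1/4}\|(\alpha,\beta)(0)\|_{\mathcal Z}$ for $t\le1$. Hence $S'$ equals $\operatorname{diag}(0,e^{-1})$ plus a compact operator.

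**Step 1: every steady state is linearly unstable.** Let $u=w=\rho=\rho_{v_*}$ be a steady state. Let $\lambda_1$ be the first positive eigenvalue of the metric $\rho g$, which has area $M$. Hersch's theorem [11] states that $\lambda_1M\le8\pi$, with equality only if $\rho g$ has constant curvature.

Thus $\lambda_1<1$, unless $M=8\pi$ and $\rho g$ has curvature $\frac12$. The curvature of $\rho g$ is
$$
\rho^{-1}\big(K-\tfrac12\Delta\log\rho\big)=\tfrac12+\rho^{-1}\Big(K-\frac M{2A}\Big).
$$
So the exceptional case forces $K\equiv4\pi/A$, which is excluded. Hence $\lambda_1<1$.

Let $\mathcal K$ be the inverse of $-\operatorname{div}(\rho\nabla\,\cdot\,)$ on mean-zero functions. For $\mu\ge0$, let $m(\mu)$ be the infimum of
$$
\int\frac{\alpha^2}\rho+\mu\int\alpha\,\mathcal K\alpha-\frac1{1+\mu}\int\alpha\,\mathcal G\alpha
$$
over all $\alpha$ with $\bar\alpha=0$ and $\int\alpha^2/\rho=1$. The function $m$ is continuous, and it is positive for large $\mu$. Testing with $\rho$ times a first eigenfunction gives $m(0)\le1-1/\lambda_1<0$. Hence $m(\mu)=0$ for some $\mu>0$.

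The form is the identity plus a compact form, so at this $\mu$ the infimum is attained, by a smooth $\alpha$. With $\beta=\alpha/(1+\mu)$, the function $\alpha/\rho+\mu\mathcal K\alpha-\mathcal G\beta$ is constant. Applying $\operatorname{div}(\rho\nabla\,\cdot\,)$ shows that $e^{\mu t}(\alpha,\beta)$ solves (7.1). Thus $e^\mu>1$ is an eigenvalue of $S'(\rho,\rho)$.

**Step 2: an expanding cone.** Split $\mathcal Z=\mathcal Z_+\oplus\mathcal Z_-$, where $\mathcal Z_+\ne0$ is the finite-dimensional spectral subspace of $S'(\rho,\rho)$ for the spectrum outside the closed unit disc. In suitable equivalent norms,
$$|S'z_+|\ge\theta_2|z_+|,\qquad |S'z_-|\le\theta_1|z_-|,\qquad 1<\theta_1<\theta_2 .$$
Let $\mathcal C$ be the open cone $\{|z_-|<|z_+|\}$.

Since $S$ is $C^1$, there is a closed ball $\mathcal U$ about $(\rho,\rho)$ with the following property. If $z,z'\in\mathcal U$ and $z-z'\in\mathcal C$, then $Sz-Sz'\in\mathcal C$ and $|(Sz-Sz')_+|\ge\theta_1|(z-z')_+|$. Consequently, two orbits that remain in $\mathcal U$ forever cannot differ by an element of $\mathcal C$.

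**Step 3: for smooth $z$, the operator $(S^n)'(z)$ has dense range.** The coefficients of (7.1) are now smooth on $\Sigma\times[0,n]$. We work in the Hilbert space $\mathsf H=\{(\alpha,\beta)\in H^3\times H^3:\bar\alpha=0\}$, which embeds continuously and densely in $\mathcal Z$.

There (7.1) has the form $\dot\eta+\mathcal A\eta=\mathcal B(t)\eta$. Here $\mathcal A=\operatorname{diag}(-\Delta,1)$ is positive and self-adjoint, and $\mathcal A^{-1/2}\mathcal B(t)$ is uniformly bounded on $\mathsf H$. After reversing time, solutions $\phi$ of the adjoint equation therefore satisfy
$$\|\dot\phi+\mathcal A\phi\|_{\mathsf H}\le C\|\mathcal A^{1/2}\phi\|_{\mathsf H}.$$
By the backward uniqueness theorem [1], such a solution vanishes identically if it vanishes at the final time. So the adjoint propagator is injective. Hence the propagator of (7.1) has dense range in $\mathsf H$, and therefore in $\mathcal Z$.

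**Step 4: conclusion.** By separability, the steady states are covered by the interiors of countably many balls $\mathcal U_j$ from Step 2, with cones $\mathcal C_j$.

If $\|u(t)\|_\infty\not\to\infty$, the solution converges uniformly to a steady state by Theorem C(i). Parabolic regularity bounds $u(t)$ in $C^{1,1/2}$ for $t\ge1$. So $u$, and then $w$, converges in $C^1$. The datum therefore belongs to one of the countably many closed sets
$$
F_{j,n}=\{z\in\mathcal P_M:\ S^kz\in\mathcal U_j\text{ for all }k\ge n\}.
$$

Suppose that $F_{j,n}$ has nonempty interior, and choose a smooth $z$ in that interior. By Step 3, there is $\eta$ with $(S^n)'(z)\eta\in\mathcal C_j$. For small $s>0$, we then have $z+s\eta\in F_{j,n}$ and $S^n(z+s\eta)-S^nz\in\mathcal C_j$. This contradicts Step 2.

Hence every $F_{j,n}$ is nowhere dense, and Baire's theorem completes the proof. ∎
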